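\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\k}{\mathsf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\fr}{fr}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{hpg}[1]{\par\medskip\refstepcounter{thm}\noindent
\textbf{\thethm. #1.}\ \ignorespaces}{\par\medskip}

\begin{document}

\title{Indecomposable modules with a prescribed quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local Noetherian ring of positive dimension. Unless $R$ is a
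homomorphic image of a Dedekind-like ring, we show that every finitely
generated module of positive depth without free summands is the quotient of
an indecomposable module by a submodule of finite length. In particular,
every coherent sheaf on the punctured spectrum comes from an indecomposable
module. Over the excluded rings indecomposable modules have rank at most
two; we prove this in the inseparable case, which the classification of
Klingler and Levy leaves out.
\end{abstract}

\maketitle

\section{Introduction}

Over most local rings $(R,\m,\k)$ the finitely generated indecomposable
modules cannot be listed. One can still ask what they look like away from
the closed point. If $X$ is indecomposable and $H^0_\m(X)$ is its largest
submodule of finite length, what can $X/H^0_\m(X)$ be? Over a discrete
valuation ring it is $0$ or $R$. Strong restrictions persist over
Dedekind-like rings, such as $\k[[x,y]]/(xy)$, by the work of Klingler and
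Levy \cite{KL1,KL2,KL3}; the definition is recalled in \ref{dich}.

For other rings, the known results produce indecomposable modules of large
rank. Hassler and Wiegand \cite{HW} treat hypersurface singularities.
Hassler, Karr, Klingler and Wiegand \cite{HKKW1,HKKW2,HKKW3} show that, if
$R$ is not a homomorphic image of a Dedekind-like ring, there are
indecomposable modules that are free of prescribed compatible ranks at
finitely many non-maximal primes. Crabbe and Striuli \cite{CS} control the
whole punctured spectrum when $R$ has depth at least two. For each $r$ they
find an indecomposable $X$ such that $X/H^0_\m(X)$ is free there of some
constant rank at least $r$. Over complete rings of dimension at least two
they obtain as quotients the powers of a non-free indecomposable module of
positive depth that is free of constant rank on the punctured spectrum. We
show that the quotient can be prescribed at will.

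\begin{thm}\label{A}
Let $(R,\m,\k)$ be a local Noetherian ring of positive dimension that is not
a homomorphic image of a Dedekind-like ring. Let $M$ be a finitely generated
$R$-module of positive depth with no nonzero free summand. Then there is an
exact sequence of finitely generated modules
\[ 0\to T\to X\to M\to 0 \]
in which $\m^3T=0$, and both $X$ and its completion are indecomposable. There
are at least $|\k|\cdot\aleph_0$ pairwise non-isomorphic such modules $X$.
If $\m$ needs at least three generators, one can take $\m^2T=0$.
\end{thm}

The theorem applies to all rings of dimension at least two, whatever their
depth. The module $M$ may be decomposable, and need not be free at any prime.
The conditions on $M$ are forced: $X/H^0_\m(X)$ has positive depth, and if it
has a free summand then $X\cong R$. So the theorem answers the question above
for these rings. It contains the main theorem of \cite{CS}. Indeed, if $R$ is
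Cohen--Macaulay of dimension $d$ and not regular, one may take for $M$ any
power of the non-free part of the $d$th syzygy of $\k$. (Regular rings must
be excluded from the Cohen--Macaulay statement, since their maximal
Cohen--Macaulay modules are free.)

The next theorem shows that the condition on $R$ is also the right one.

\begin{thm}\label{B}
Let $R$ be a homomorphic image of a local Dedekind-like ring, and let $X$ be a
finitely generated indecomposable $R$-module. Then $X_\p$ is generated by two
elements for every prime $\p\ne\m$.
\end{thm}

This is known, as a consequence of the Klingler--Levy classification
\cite{KL2,KL3} recorded in \cite{HKKW2}, unless the normalization of the
Dedekind-like ring has a residue field that is inseparable over $\k$. The
classification excludes that case, and we know of no earlier bound there.
Together the two theorems give a dichotomy with no exceptions.

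\begin{cor}\label{C}
For a local Noetherian ring $R$ of positive dimension the following are
equivalent.
\begin{enumerate}
\item $R$ is not a homomorphic image of a Dedekind-like ring.
\item Every coherent sheaf on the punctured spectrum is the restriction of a
finitely generated indecomposable module.
\item For every $r\ge0$, some finitely generated indecomposable module is free
of rank exactly $r$ on the punctured spectrum.
\item There are a finitely generated indecomposable module $X$ and a prime
$\p\neq\m$ such that $X_\p$ needs at least three generators.
\end{enumerate}
\end{cor}

As in \cite{HW,HKKW2,HKKW3,CS}, we look for an indecomposable module $T$ of
finite length with $\Ext^1_R(M,T)$ large. The idea of finding $T$ over an
Artinian triad or a Drozd ring is due to Hassler, Karr, Klingler and Wiegand.
The new point is that a single $T$, built around a point of the projectivized
tangent cone, makes $\Ext^1_R(M,T)$ large for all non-free $M$ at once.

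\section{Preliminaries}

Throughout, $(R,\m,\k)$ is a local Noetherian ring of positive dimension, and
modules are finitely generated. We write $\nu(N)$ for the minimal number of
generators of $N$, $\ell(N)$ for its length, and $N^{(r)}$ for the sum of $r$
copies. The pullback of $\alpha\in\Ext^1_R(M,T)$ along $f\colon N\to M$ is
written $\alpha f$; it vanishes exactly when $f$ lifts to the middle term of
$\alpha$.

\begin{hpg}{Dedekind-like rings and Drozd rings}\label{dich}
The ring $R$ is \emph{Dedekind-like} if it is reduced of dimension one, its
normalization $\Gamma$ is generated by two elements as an $R$-module, and
$\m$ is the Jacobson radical of $\Gamma$. This includes discrete valuation
rings. A local ring $(\Lambda,\m_\Lambda)$ is an \emph{Artinian triad} if
$\nu(\m_\Lambda)=3$ and $\m_\Lambda^2=0$. It is a \emph{Drozd ring} if
$\nu(\m_\Lambda)=\nu(\m_\Lambda^2)=2$, $\m_\Lambda^3=0$, and $x^2=0$ for some
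$x\in\m_\Lambda\setminus\m_\Lambda^2$. We use the following case of the
Klingler--Levy dichotomy \cite[Theorem 14.5]{KL3}: \emph{a local Noetherian
ring of positive dimension that is not a homomorphic image of a Dedekind-like
ring maps onto an Artinian triad or a Drozd ring.}

Suppose that $R$ is complete, $\nu(\m)=2$, and $R$ maps onto a Drozd ring
$\Lambda$. Write $R=S/I$ with $(S,\n)$ regular of dimension two. For a
suitable $x\in\n\setminus\n^2$ the kernel of $S\to\Lambda$ contains
$(x^2)+\n^3$. Both ideals have colength five, so they are equal, and
\begin{equation}\label{drozd}
I\subseteq (x^2)+\n^3 .
\end{equation}
\end{hpg}

\begin{hpg}{Kronecker modules}\label{kron}
A \emph{Kronecker module} is a pair $(U,W)$ of finite-dimensional
$\k$-spaces with a bilinear map $\m/\m^2\times U\to W$. A \emph{realization}
of it is an $R$-module $N$ with a submodule $N_1\supseteq\m N$ such that
$\m N_1=0$ and $(N/N_1,N_1)\cong(U,W)$. Let $P$ be free with $P/\m P=U$, and
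let $\mu\colon\m P\to W$ be the induced map. Then
\[ (P\oplus W)/\{(p,-\mu(p))\mid p\in\m P\} \]
is a realization, and every realization has this form. It follows that
morphisms of Kronecker modules lift to their realizations. If $W$ is spanned
by the image of the bilinear map, then $(U,W)=(N/\m N,\m N)$, so $N$ is
indecomposable whenever $(U,W)$ is.

When $\m$ is minimally generated by $x,y$, a \emph{zigzag} is a Kronecker
module with an ordered basis lying alternately in $U$ and $W$, in which
neighbors are joined alternately by $x$ and $y$ and all other products are
zero. Zigzags are indecomposable, by Kronecker's classification of pencils.
\end{hpg}

\begin{hpg}{The test module}\label{test}
Since $\dim R>0$, the scheme $\operatorname{Proj}(\operatorname{gr}_\m R)$
has a closed point. Fix one, with residue field $K$. It gives a homomorphism
of graded $\k$-algebras $\operatorname{gr}_\m R\to K[Z]$ whose degree one part
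is a nonzero map $\lambda\colon\m/\m^2\to K$. Given $t\in\m$ with
$\lambda(t)\ne0$, we may rescale so that $\lambda(t)=1$; then the values of
$\lambda$ generate the finite extension $K$ of $\k$. Let $E$ be a realization
of the Kronecker module $(K,K)$ on which $a\in\m$ acts as multiplication by
$\lambda(a)$. Rescaling $\lambda$ does not change $E$ up to isomorphism.

We call a module $T$ of finite length \emph{$L$-wide} if there are
homomorphisms
\[ f\colon E^{(L)}\to T \quad\text{and}\quad g\colon T\to E^{(L)} \]
such that $f\otimes\k$ is injective and $g(\soc T)\supseteq\m E^{(L)}$.
\end{hpg}

\begin{lem}\label{wide}
If $T$ is $L$-wide and $M$ is not free, then $\ell(\Ext^1_R(M,T))\ge L$.
\end{lem}

\begin{proof}
Set $H=\Ext^1_R(M,-)$. We first show that $H(E)\neq0$. A minimal free
resolution of $M$ computes $H(E)$ as the homology of
\[ E^{(\beta_0)}\xrightarrow{A}E^{(\beta_1)}\xrightarrow{B}E^{(\beta_2)}, \]
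where $\beta_1>0$ and the matrices $A,B$ have entries in $\m$ and satisfy
$BA=0$. Passing to $\m^2/\m^3$ gives $\lambda(B)\lambda(A)=0$. The boundaries
form the image of $\lambda(A)$ in $\m E^{(\beta_1)}=K^{\beta_1}$. The cycles
form the preimage of $\ker\lambda(B)$ under
$E^{(\beta_1)}\to(E/\m E)^{(\beta_1)}=K^{\beta_1}$. If $H(E)=0$, then
$\lambda(A)$ is surjective and $\lambda(B)$ is injective, which is impossible.

Consequently one of the two maps in the exact sequence
$H(\m E)\to H(E)\to H(E/\m E)$ is nonzero. Since maps of vector spaces split,
the surjection $E^{(L)}\to(E/\m E)^{(L)}$ factors through $f$, and the
inclusion $\m E^{(L)}\to E^{(L)}$ factors through $g$. Thus a map whose image
has length at least $L$ factors through $H(T)$.
\end{proof}

We can now reduce Theorem \ref{A} to a problem about modules of finite length.
The last paragraph of the proof is a form of the indecomposability criterion
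of Hassler and Wiegand \cite[Theorem 2.3]{HW}.

\begin{thm}\label{reduce}
Let $R$ be complete, and let $M$ have positive depth and no nonzero free
summand. There is an integer $L$ such that, for every indecomposable $L$-wide
module $T$ with $\m^3T=0$, there is an exact sequence $0\to T\to X\to M\to0$
with $X$ indecomposable.
\end{thm}

\begin{proof}
We may assume $M\ne0$. Write $M=M_1\oplus\dots\oplus M_r$ with each $M_i$
indecomposable. Choose $h$ with $\nu(\Hom_R(M_j,M_i))\le h$ for all $i,j$, and
set $q=r^2h+1$ and $L=q\,\ell(R/\m^3)$. The module $H_j=\Ext^1_R(M_j,T)$ is
killed by $\m^3$, so $\nu(H_j)\ge q$ by Lemma \ref{wide}. Pick a set
$A_j\subseteq H_j$ of $q$ elements that are linearly independent modulo
$\m H_j$.

We claim that some $(\alpha_1,\dots,\alpha_r)\in A_1\times\dots\times A_r$
satisfies
\begin{equation}\label{indep}
\alpha_j\notin\sum_{i\ne j}\alpha_i\Hom_R(M_j,M_i)\qquad\text{for every }j.
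\end{equation}
Once the $\alpha_i$ with $i\neq j$ are fixed, the submodule on the right is
generated by $(r-1)h$ elements, so it contains at most $(r-1)h$ members of
$A_j$. Hence at most $r(r-1)hq^{r-1}<q^r$ tuples fail.

Let $0\to T\to X\to M\to0$ represent
$\alpha=(\alpha_1,\dots,\alpha_r)\in\Ext^1_R(M,T)$, and suppose that
$X=X'\oplus X''$ with both summands nonzero. As $T=H^0_\m(X)$ is
indecomposable, we may assume $T\subseteq X'$. An indecomposable summand $N$
of $X''$ then maps to $M$ by a split injection $\iota=(\iota_i)$ with
$\alpha\iota=0$. Since $\End_R(N)$ is local, some $\iota_j\colon N\to M_j$ is
an isomorphism. Thus $\alpha_j=-\sum_{i\ne j}\alpha_i\iota_i\iota_j^{-1}$,
contrary to \eqref{indep}.
\end{proof}

\section{Main Results}

We construct wide indecomposable modules in each of the two cases of
\ref{dich}, and then prove the statements of the introduction.

\begin{prp}\label{triad}
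Suppose $\nu(\m)\ge3$. For every $L\geq1$ there are $|\k|\cdot\aleph_0$
pairwise non-isomorphic indecomposable $L$-wide modules killed by $\m^2$.
\end{prp}

\begin{proof}
Choose minimal generators $t,x,y,\dots$ of $\m$ with $\lambda(t)=1$. Let
$(D_0,D_1)$ be the Kronecker module of $E^{(L)}$, so that $t\colon D_0\to D_1$
is bijective, and set $d=\dim_\k D_0$. Fix $n>4d$ and $c\in\k$. Let $B=(U,W)$
have bases $u_1,\dots,u_n$ and $w_1,\dots,w_n$, with
\[ xu_s=w_s,\qquad yu_s=cw_s+w_{s+1}\qquad(w_{n+1}=0), \]
and with $t$ and the remaining generators acting as zero. This is a Jordan
block, so it is indecomposable and determines $n$ and $c$. Let $W'$ be the
span of $w_2,w_4,\dots,w_{4d}$, and choose injections $\varphi\colon D_1\to W'$
and $\psi\colon D_0\to W'$ with $W'=\varphi(D_1)\oplus\psi(D_0)$. Define a
Kronecker module $C=(C_0,C_1)=(U\oplus D_0\oplus D_0,\ W\oplus D_1)$ by
\[ a(u,v,v')=\bigl(au+\varphi(av)+\epsilon(a)\psi(v'),\ av'\bigr), \]
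where $\epsilon(a)$ is the coefficient of $x$ in $a\in\m/\m^2$. Let $T$ realize
$C$. We have $tC_0=\varphi(D_1)\oplus D_1$ and $C_1=xU+tC_0$, so
$C=(T/\m T,\m T)$. The morphisms given by $v\mapsto((0,v,0))$ and $\varphi$ in
one direction, and by projection to the last summands in the other, show that
$T$ is $L$-wide.

The kernel of $t$ on $C_0$ is $U$, and $U$ generates $B$. Hence $T$ determines
$n$ and $c$, and every endomorphism of $C$ preserves $B$. Suppose
$C=C'\oplus C''$. We may assume $B\subseteq C'$. From $C_1=W+tC_0$ we get
$C''_1=tC''_0$. So for $(u,v,v')\in C''_0$ the products with $x$ and $y$ lie
in $\varphi(D_1)\oplus D_1$, that is,
\[ xu+\psi(v')\in\varphi(D_1)\quad\text{and}\quad yu\in\varphi(D_1). \]
Thus $xu,yu\in W'$. The first inclusion puts $u$ in the span of
$u_2,u_4,\dots,u_{4d}$. Then $yu-cxu$ lies both in $W'$ and in the span of
$w_3,w_5,\dots,w_{4d+1}$, which forces $u=0$. Next $\psi(v')\in\varphi(D_1)$
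gives $v'=0$. Finally $t(0,v,0)\in W\cap C''_1=0$ gives $v=0$. Therefore
$C''=0$, and $T$ is indecomposable.
\end{proof}

\begin{prp}\label{drozdcase}
Suppose that $R$ is complete, $\nu(\m)=2$, and $R$ maps onto a Drozd ring. For
every $L\geq1$ there are $|\k|\cdot\aleph_0$ pairwise non-isomorphic
indecomposable $L$-wide modules killed by $\m^3$.
\end{prp}

\begin{proof}
Write $R=S/I$ as in \eqref{drozd}, with $\n=(x,y)$. Replacing $y$ by $x+y$ if
necessary, we may assume $\lambda(y)\neq0$, and then $\lambda(y)=1$. Set
$\xi=\lambda(x)$ and $d=[K:\k]$, so that $K=\k(\xi)$. Let $\epsilon=0$ if
$\xi=0$, and $\epsilon=1$ otherwise. Fix $N\ge d$, and for $1\le i\le 2L+4$ set
\[ a_i=2N+2i+\epsilon,\qquad b_i=a_i+3 . \]

\emph{Step 1: the modules.} Fix $c\in\k$, with a lift $\tilde c\in S$. Let
$\mathbf T$ be the free $S$-module on the \emph{symbols}
\[ z,\ z',\qquad u_{i,s}\ \ (0\le s\le a_i),\qquad v_{i,s}\ \ (0\le s\le b_i). \]
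Put $z_2=z'$, $z_3=z+z'$, $z_4=z+\tilde cz'$, and $z_i=z$ for all other $i$.
Define $S$-linear operators $\bx,\by$ on $\mathbf T$ by
\begin{gather*}
\bx u_{i,2s}=u_{i,2s+1}=\by u_{i,2s+2},\qquad
\by v_{i,2s}=v_{i,2s+1}=\bx v_{i,2s+2}\qquad(s\ge0),\\
\by u_{i,0}=v_{i,0},\qquad \by u_{i,1}=z_i=\bx v_{i,0}.
\end{gather*}
Each rule is used only when the symbol being acted on exists, a value whose
index is out of range is zero, and all other values are zero. Both $\bx\by$
and $\by\bx$ send $u_{i,0}$ to $z_i$ and kill the other symbols. Also
$\bx^2=0$, and all monomials of degree three in $\bx,\by$ vanish. Set
\[ T=T_c=\mathbf T/\bigl((\bx-x)\mathbf T+(\by-y)\mathbf T\bigr). \]
Then $x,y$ act on $T$ as $\bx,\by$, so $T$ is killed by $(x^2)+\n^3$ and is an
$R$-module.

If a set $\Sigma$ of symbols spans a submodule of $\mathbf T$ stable under
$\bx$ and $\by$, then $\Sigma$ generates a submodule of $T$ of length
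$|\Sigma|$. Indeed, the span and the quotient by it are filtered by copies of
$S$ on which $\bx=\by=0$. On each copy the Koszul complex on $\bx-x,\by-y$ is a
resolution of $\k$. We may therefore read off subquotients of $T$ from the
symbols. In particular, $T/\m T$ has as a basis the $u_{i,2s}$ with $s\ge0$ and
the $v_{i,2s}$ with $s\geq1$. Moreover $Z=xyT$ is the $\k$-space with basis
$z,z'$, and $\m^2T=Z+\sum_iRv_{i,1}$.

\emph{Step 2: homomorphisms.} Let $h\colon T_c\to T_{c'}$ be a homomorphism,
and let $\gamma_{ij}\in\k$ be the coefficient of $u_{j,0}$ in $h(u_{i,0})$
modulo $\m T_{c'}$. We claim that $\gamma_{ij}=0$ for $i\ne j$.

Let $A$ be the quotient of $T_{c'}$ by all symbols other than the $u_{j,s}$.
It is killed by $\m^2$. Let $p_s$ be the image of $h(u_{i,2s})$ in $A$, and
let $\kappa_s$ be the coefficient of $u_{j,2s}$ in $p_s$ modulo $\m A$. Put
$\kappa_s=0$ if $2s>\min(a_i,a_j)$. We have $xp_s=yp_{s+1}$ if $2s+2\le a_i$,
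and $xp_s=0$ if $2s=a_i$. In either case, if $2s+1\le a_j$, the coefficient of
$u_{j,2s+1}$ gives $\kappa_s=\kappa_{s+1}$. Since $\kappa_0=\gamma_{ij}$, we
conclude that
\begin{equation}\label{order}
\gamma_{ij}=0\quad\text{if $a_i<a_j$ are even, or if $a_i>a_j$ are odd.}
\end{equation}

Next let $A'$ be the quotient of $T_{c'}$ by all symbols other than $u_{j,0}$
and the $v_{j,s}$. The submodule $A''=(0:_{A'}\m^2)$ is generated by the
$v_{j,s}$, and has the same shape as $A$ with $x$ and $y$ interchanged. The
elements $v_{i,2s}$ are killed by $\m^2$, so their images lie in $A''$. The
image of $v_{i,0}=yu_{i,0}$ has coefficient $\gamma_{ij}$ on $v_{j,0}$ modulo
$\m A''$. The same argument now gives \eqref{order} with $b_i,b_j$ in place of
$a_i,a_j$. The sequences $(a_i)$ and $(b_i)$ are increasing and have opposite
parities, so the claim follows.

Multiplying $h(u_{i,0})$ by $xy$ now gives $h(z_i)=\gamma_{ii}z_i$, where the
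$z_i$ on the right is taken in $T_{c'}$. The cases $i=1,2,3$ show that
$h(z)=\gamma z$ and $h(z')=\gamma z'$ for a single $\gamma\in\k$. It follows
that $\gamma_{ii}=\gamma$ for all $i$, and the case $i=4$ gives
$\gamma(c-c')=0$. Hence $T_c\not\cong T_{c'}$ for $c\ne c'$. Different values
of $N$ give different lengths.

\emph{Step 3: $T$ is indecomposable.} Let $e$ be an idempotent endomorphism
of $T$. After replacing $e$ by $1-e$ if necessary, its scalar $\gamma$ is zero.
Then $e(Z)=0$ and $e(v_{i,1})=y^2e(u_{i,0})\in Z$. As $e=e^2$, we get
$e(\m^2T)=0$. So $eT$ is killed by $\m^2$ and is isomorphic to a summand of
$T/Z=\bigoplus_iT^i$, where $T^i$ is generated by the symbols with first index
$i$. If $eT\ne0$, then by the Krull--Schmidt theorem some $T^i$ has an
indecomposable summand killed by $\m^2$. This is a summand of both
$T^i/\m^2T^i$ and $(0:_{T^i}\m^2)$. Omitting the index $i$, the first module is
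the direct sum of the zigzags on
\[ v_0,u_0,u_1,\dots,u_a\qquad\text{and}\qquad v_2,v_3,\dots,v_b, \]
both of length $a+2$. The second is the direct sum of the zigzags on
\[ u_1,u_2,\dots,u_a\qquad\text{and}\qquad v_0,v_1,\dots,v_b, \]
of lengths $a$ and $a+4$. They have no common summand, so $e=0$.

\emph{Step 4: $T$ is $L$-wide.} Suppose first that $\xi=0$. Then
$E\cong R/(x,y^2)$, the $a_i$ are even, and the $b_i$ are odd. The elements
$u_{i,a_i}$ are killed by $(x,y^2)$ and are independent modulo $\m T$; this
gives $f$. The quotient of $T$ by all symbols other than $v_{i,b_i-1}$ and
$v_{i,b_i}$, for $1\le i\le L$, is $E^{(L)}$. As $v_{i,b_i}\in\soc T$, this
gives $g$.

Now suppose that $\xi\ne0$, so the $a_i$ are odd and the $b_i$ are even. Any
$d$ consecutive powers of $\xi$ span $K$. The quotient of $T$ by all symbols
other than $v_{i,0},u_{i,0},\dots,u_{i,a_i}$ is killed by $\m^2$. By
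\ref{kron} it maps to $E$, with
\[ u_{i,2s}\mapsto\xi^s\in E/\m E,\qquad u_{i,2s-1}\mapsto\xi^s\in\m E,\qquad
v_{i,0}\mapsto1\in\m E. \]
The elements $u_{i,3},u_{i,5},\dots,u_{i,a_i}$ lie in $\soc T$, and their
images span $\m E$. Taking $i=1,\dots,L$ gives $g$.

To construct $f$, let $T'\subseteq T$ be generated by all the $v_{i,s}$ and $Z$.
It is killed by $\m^2$. Choose a nonzero $\k$-linear map $\tau\colon K\to\k$,
and for $\beta\in K$ set
\[ \varphi_i(\beta)=\sum_{2s\le b_i}\tau(\xi^s\beta)v_{i,2s}\in T'/\m T',\qquad
\psi_i(\beta)=\sum_{2s<b_i}\tau(\xi^s\beta)v_{i,2s+1}\in\m T'. \]
Then $y\varphi_i(\beta)=\psi_i(\beta)$ and
$x\varphi_i(\beta)=\psi_i(\xi\beta)+\tau(\beta)z_i$. For $i\ge5$ we have
$z_i=z_{i+1}$, so $(\varphi_i-\varphi_{i+1},\psi_i-\psi_{i+1})$ is a morphism
of Kronecker modules and lifts to a map $E\to T'$. If $\beta\ne0$, then
$\tau(\xi^s\beta)\neq0$ for some $1\le s\le d$, so $\varphi_i(\beta)$ has
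nonzero image in $T/\m T$. The maps for $i=5,7,\dots,2L+3$ involve disjoint
sets of basis vectors of $T/\m T$, and together they give $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \ref{dich}, either $\nu(\m)\ge3$, or $\nu(\m)=2$ and $R$ maps onto a Drozd
ring. The same then holds for $\widehat R$. The module $\widehat M$ has
positive depth. It has no nonzero free summand, because the trace ideal
commutes with completion. Let $L$ be given by Theorem \ref{reduce} for
$\widehat M$, and let $T$ be any of the $\widehat R$-modules provided by
Proposition \ref{triad} or \ref{drozdcase}. We obtain a class in
$\Ext^1_{\widehat R}(\widehat M,T)$ with indecomposable middle term.

Since $T$ has finite length, it is also an $R$-module of finite length, and
completion gives an isomorphism
$\Ext^1_R(M,T)\cong\Ext^1_{\widehat R}(\widehat M,T)$. So our class is the
completion of a sequence $0\to T\to X\to M\to0$. As $\widehat X$ is
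indecomposable, so is $X$. Finally $T=H^0_\m(X)$, so non-isomorphic modules
$T$ give non-isomorphic modules $X$.
\end{proof}

The proof of Theorem \ref{B} uses the diagrams defined in \ref{diagrams} of the
Appendix. Passing from a complex over $R$ to linear algebra through the
normalization is the method of Burban and Drozd \cite{BD}.

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $R$ is Dedekind-like, with normalization $\Gamma$. The case
$R=\Gamma$ is classical. If $\Gamma$ is not local, then
$\Gamma/\m=\k\times\k$, and the statement is the consequence of
\cite{KL2,KL3} recorded in \cite{HKKW2}. In the remaining case $\Gamma$ is a
discrete valuation ring with maximal ideal $\m=\pi\Gamma$, and $F=\Gamma/\m$ is
a quadratic field extension of $\k$, separable or not. We must show that $X$
has rank at most two.

Let $P=(P^1\to P^0)$ be a minimal free presentation of $X$. By minimality, $P$
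is an indecomposable complex. Set $Q=\Gamma\otimes_RP$ and $W^i=Q^i/\m Q^i$.
Then $V^i=P^i/\m P^i$ is a $\k$-form of $W^i$, and $P^i$ is its preimage in
$Q^i$. By the Smith normal form,
\[ Q\cong\bigoplus_{j=1}^{J}
\bigl(\Gamma^{(n_j)}\xrightarrow{\pi^j}\Gamma^{(n_j)}\bigr)\ \oplus\
\bigl(\Gamma^{(a)}\xrightarrow{0}\Gamma^{(b)}\bigr), \]
where $b$ is the rank of $X$. Label the last summand by $\infty$. Give $W^0$
the flag of partial sums in the order $1,\dots,J,\infty$, and give $W^1$ the
flag of partial sums in the opposite order. For finite $j$, pair the two slots
labeled $j$ by the identity of $F^{n_j}$. Leave the two slots labeled $\infty$
free. With the forms $V^i$, this is a diagram $\D$ with $\fr(\D)=a+b$.

For finite $j$ and $l$, a chain map from summand $j$ to summand $l$ is a pair
of matrices with $\pi^lg^1=\pi^jg^0$. Modulo $\m$, this says that $g^1=0$ and
$g^0$ is arbitrary if $l<j$, that $g^0=0$ and $g^1$ is arbitrary if $l>j$, and
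that $g^0=g^1$ if $l=j$. The first two statements also hold when one label is
$\infty$, and there is no condition when both are. So the image of
$\End_\Gamma(Q)$ in $\End_F(W^1)\times\End_F(W^0)$ consists exactly of the
pairs that preserve the flags and agree on paired slots. In particular it
contains $\End(\D)$.

The complex $Q$ is a direct sum of complexes with endomorphism ring $\Gamma$.
Hence $\End_\Gamma(Q)$ is semiperfect, and idempotents lift modulo each of its
ideals \cite{Nic}. An idempotent of $\End(\D)$ therefore lifts to an idempotent
endomorphism of $Q$. The lift preserves $P$, so it is $0$ or $1$. Thus the
finite-dimensional $\k$-algebra $\End(\D)$ is local, and
$b\le\fr(\D)\le2$ by Proposition \ref{two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear, and
$(4)\Rightarrow(1)$ is Theorem \ref{B}. Assume (1). A coherent sheaf on the
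punctured spectrum is the restriction of a module $N$. Factoring out
$H^0_\m(N)$, we may assume that $N$ has positive depth. Then $M=\m N$ has
positive depth and defines the same sheaf.

Suppose that there is a surjection $\varphi\colon M\to R$. Then $R$ embeds in
$M$, so $\m$ contains a nonzerodivisor $t$. The formula
$\psi(n)=\varphi(tn)/t$ extends $\varphi$ to a map from $N$ to the total
quotient ring, with $\m\psi(N)=R$. So $\m$ is invertible and $R$ is a discrete
valuation ring, contrary to (1). Theorem \ref{A} now applies to $M$, and the
resulting $X$ restricts to the given sheaf.
\end{proof}

\begin{rmk}
Even if one asks only for an exact sequence with $T$ of finite length and $X$
indecomposable, the depth condition on $M$ in Theorem \ref{A} cannot simply be
dropped. Let $R=\k[[t,x,y]]/(x,y)(t,x,y)$ and $N=R^{(3)}/R\cdot(t,x,y)$. The
module $N^{(2)}$ has no free summand, yet we claim that it is not a quotient
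$X/T$ of any indecomposable module.

Lift the generators of the two copies of $N$ to $g_1,g_2,g_3$ and
$g_1',g_2',g_3'$ in $X$. Put $u=tg_1+xg_2+yg_3\in T$, and define $u'$ likewise.
If $u\in\m T$, we can change the lifts so that $u=0$, and then $N$ is a proper
summand of $X$. Otherwise there is a map $\varphi\colon T\to Rx\cong\k$ with
$\varphi(u)=x$; say $\varphi(u')=\beta x$. It extends to a surjection $X\to R$
that sends $g_2$ to $1$, $g_2'$ to $\beta$, and the other lifts to $0$. Then
$R$ is a proper summand of $X$.
\end{rmk}

\section{Appendix}

This section contains the linear algebra needed for Theorem \ref{B}. We use a
self-reproducing reduction, as is customary for bunches of semichains
\cite{Bon} and clans \cite{CB}; see \cite{BC} for a semilinear theory. The
point is that one reduction step can be carried out without assuming
separability, and that it keeps track of the rank.

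Fix a quadratic field extension $F=\k(\theta)$, with
$\theta^2=\theta_1\theta+\theta_0$ and $\theta_0,\theta_1\in\k$. Let $\sigma$
be the $\k$-automorphism of $F$ with $\sigma(\theta)=\theta_1-\theta$. It is
the identity if $F/\k$ is inseparable. \emph{Semilinear} means linear or
$\sigma$-semilinear. All spaces are finite-dimensional, and tensor products
are over $\k$. A \emph{$\k$-form} of an $F$-space $W$ is a $\k$-subspace $V$
with $F\otimes V=W$. A \emph{flag} is a chain of $F$-subspaces
$0=W_0\subseteq\dots\subseteq W_s=W$.

\begin{hpg}{Diagrams}\label{diagrams}
A \emph{node} is an $F$-space equipped either with two flags, or with one flag
and a $\k$-form. Its \emph{slots} are the successive quotients of its flags.
Its endomorphisms are the $F$-linear maps preserving the given structure.

A \emph{diagram} $\D$ is a finite family of nodes with the following extra
data. Some slots are arranged in disjoint pairs, with a semilinear bijection
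between the two members of each pair. Some other slots carry a $\k$-form. The
remaining slots are \emph{free}, and $\fr(\D)$ is the sum of their
$F$-dimensions. An element of $\End(\D)$ is a family of endomorphisms of the
nodes whose induced maps on the slots commute with the bijections and preserve
the forms.
\end{hpg}

\begin{lem}\label{node}
The slots of a node can be given flags, whose successive quotients we call
\emph{pieces}, with the following properties.
\begin{enumerate}
\item Each piece either carries a $\k$-form or is paired with exactly one other
piece by a semilinear bijection.
\item A family of $F$-linear endomorphisms of the slots is induced by an
endomorphism of the node if and only if it preserves these flags and respects
the forms and bijections on the pieces.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the node has two flags. They have a common splitting
$W=\bigoplus W_{ij}$, the first flag being given by the index $i$ and the
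second by $j$. Filter the $i$th slot of the first flag by $j$ and the $j$th
slot of the second by $i$, and pair the two copies of $W_{ij}$. An endomorphism
of the node consists of arbitrary blocks $W_{ij}\to W_{i'j'}$ with $i'\le i$
and $j'\le j$. A diagonal block appears in two slots, and any other block in at
most one. This proves (2).

Now suppose that the node is $W=F\otimes V$ with one flag. We define standard
nodes, with flags indexed like that of $W$. The node of \emph{type} $\{i,i\}$
has $V=\k$, and its flag jumps at $i$. For $i<j$, the node of type $\{i,j\}$
has $V=F$. Its flag jumps at $i$ to the line
$\Delta=\ker(F\otimes F\to F)$, the kernel of multiplication, and at $j$ to the
whole space. Its slots are $\Delta$ and $W/\Delta=F$. They are paired by the
$\sigma$-semilinear bijection
\[ F\to\Delta,\qquad u\mapsto\theta\otimes u-1\otimes\theta u . \]

We claim that $W$ is a direct sum of standard nodes (compare \cite{DR}). Let
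$i$ be minimal with $W_i\ne0$, and take $0\ne w\in W_i$. Let $V'\subseteq V$ be
the smallest subspace with $w\in F\otimes V'$, so $\dim_\k V'\le2$. Let $j$ be
minimal with $F\otimes V'\subseteq W_j$. If $j=i$, then any projection of $V$
onto a line in $V'$ preserves the flag and splits off a node of type $\{i,i\}$.
If $j>i$, then $\dim_\k V'=2$ and $(F\otimes V')\cap W_{j-1}=Fw$. The map
$V'\to(F\otimes V')/Fw$ is bijective, and it identifies $F\otimes V'$ with the
node of type $\{i,j\}$. Extend the quotient map to an $F$-linear map
$W\to(F\otimes V')/Fw$ that vanishes on $W_{j-1}$. Its restriction to $V$ is a
projection $\rho\colon V\to V'$ with $(1\otimes\rho)(W_{j-1})\subseteq Fw$. So
$\rho$ preserves the flag, and the claim follows by induction.

The $i$th slot of $W$ is now the direct sum, over $c$, of the contributions of
the summands of type $\{i,c\}$. Give it the flag of partial sums for increasing
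$c$. The piece $c=i$ has a $\k$-form. For $c\ne i$, the piece $c$ of slot $i$
is paired with the piece $i$ of slot $c$.

The endomorphisms of a standard node are given by $\k$ or by $F$, respectively.
In the second case, a $\k$-linear map of $V$ preserving $\Delta$ acts
$F$-linearly on $W/\Delta=V$, and then commutes with the pairing. So the blocks
between summands of equal type induce exactly the maps on pieces that respect
the forms and bijections. Two distinct types share at most one index, so a
block between them appears in at most one slot. To prove (2), it remains to
examine morphisms from the node $W$ of type $\{i,c\}$ to the node $W'$ of type
$\{i,c'\}$. We show that they vanish if $c'>c$, and that they induce every
$F$-linear map between the $i$th slots if $c'<c$.

Suppose $c'>c$. Then the first or the last jump of $W'$ is later than that of
$W$. In the first case a morphism kills the first nonzero term of the flag of
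$W$. This term lies in no $F\otimes V_0$ with $V_0\subsetneq V$, so the
morphism is zero. In the second case the morphism sends $V$ into a proper term
of the flag of $W'$, and such a term meets the $\k$-form in zero.

Suppose $c'<c$. If $c'<c<i$ or $i<c'<c$, multiplications by elements of $F$ are
morphisms and induce all maps on the $i$th slot. Otherwise $c'\le i\le c$, and
every $\k$-linear map between the forms is a morphism. If $c'<i$, these maps
induce all $F$-linear maps $W\to W'/\Delta$, and hence all maps
$W_i\to W'/\Delta$. If $c'=i$, a $\k$-linear map $\varphi\colon F\to\k$ sends
the generator $\theta\otimes1-1\otimes\theta$ of $\Delta$ to
$\theta\varphi(1)-\varphi(\theta)$, which is an arbitrary element of $F$.
\end{proof}

\begin{prp}\label{two}
If $\D$ is a diagram and $\End(\D)$ is local, then $\fr(\D)\le2$.
\end{prp}

\begin{proof}
We use induction on the sum $|\D|$ of the dimensions of all slots, and we may
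assume $\fr(\D)>0$. Apply Lemma \ref{node} to every node, and form a new
diagram $\D'$ as follows. A pair of slots $G,G'$ of $\D$ gives a node of $\D'$,
namely $G$ with its own flag and the flag transported from $G'$. A slot of $\D$
with a $\k$-form gives a node with that form and its flag. The slots of $\D'$
are thus identified, semilinearly, with the pieces of the non-free slots of
$\D$. They keep the forms and pairings of Lemma \ref{node}, except that a piece
whose partner lies in a free slot of $\D$ is declared free. Note that
$|\D'|=|\D|-\fr(\D)<|\D|$.

Let $G_1,\dots,G_p$ represent the pairs of nonzero pieces that have both
members in free slots of $\D$. Let $V_1,\dots,V_q$ be the nonzero $\k$-forms
carried by pieces of free slots. Then
\[ \fr(\D)=\fr(\D')+2\sum_{i=1}^p\dim_FG_i+\sum_{j=1}^q\dim_\k V_j, \]
and there is a homomorphism of algebras
\[ \End(\D)\longrightarrow
\End(\D')\times\prod_{i=1}^p\End_F(G_i)\times\prod_{j=1}^q\End_\k(V_j). \]
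It is surjective. Indeed, an element of the target determines endomorphisms of
all non-free slots of $\D$ and compatible endomorphisms of all pieces. On a
free slot, the maps on the pieces extend to a map preserving its flag. By
Lemma \ref{node}, the resulting family comes from endomorphisms of the nodes,
and these form an element of $\End(\D)$.

The target is nonzero because $\fr(\D)>0$, so it is local and has exactly one
nonzero factor. If this factor is $\End_F(G_1)$, then $\dim_FG_1=1$ and
$\fr(\D)=2$. If it is $\End_\k(V_1)$, then $\dim_\k V_1=1$ and $\fr(\D)=1$.
Otherwise $\End(\D')$ is local and $\fr(\D)=\fr(\D')\le2$ by induction.
\end{proof}

\end{document}
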